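# Mixed Gaussian processes: a sharp one-sided condition for unit multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=B+G$, where $B$ is a Brownian motion and $G$ is an independent Gaussian process. Cai, Chigansky and Kleptsyna proved that a single martingale innovates $X$ if the covariance kernel $K$ of the increments of $G$ is weakly singular, or if $G$ is a fractional Brownian motion. We show that the one-sided bound $K(s,t)\le k(|s-t|)$ with integrable $k$ suffices, with no restriction on the negative part of $K$. For monotone $k$ integrability is also necessary: without it the multiplicity can be infinite, even under the two-sided bound. If $G$ has stationary increments, no bound is needed, and we give an explicit innovating martingale.

## 1. Introduction

Consider the process
$$X_t=B_t+G_t,\qquad t\in[0,T],$$
where $B$ is a Brownian motion and $G$ is an independent centered Gaussian process. Throughout, $G_0=0$ and $G$ is continuous in mean square. We ask when one Gaussian martingale generates the filtration $(\mathcal F^X_t)$. Such a martingale is called *fundamental*, and $X$ is then said to have *unit multiplicity*.

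Cai, Chigansky and Kleptsyna [6] gave two answers. Their Theorem 2.2 constructs a fundamental Brownian motion when
$$\mathbb E\,G_sG_t=\int_0^s\!\!\int_0^tK(u,v)\,du\,dv \tag{1.1}$$
and $|K(s,t)|\le C(1+|s-t|^{-\alpha})$ with $\alpha<1$. Their Theorem 2.4 shows that
$$M_t=\mathbb E(B_t\mid\mathcal F^X_t)\tag{1.2}$$
is fundamental when $G$ is a fractional Brownian motion (fBm). For Hurst exponent $H<1/2$ the kernel is not integrable, and the proof rests on fractional calculus. The problem for general processes beyond weak singularity is raised in [6] and left open.

We show that both cases are covered by one condition, which limits only the positive correlations between increments, and that this condition is sharp. We also settle the problem for all processes with stationary increments.

The results are stated in Section 2. Section 3 contains two auxiliary lemmas, and the theorems are proved in Sections 4–6.

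## 2. The main results

### 2.1. A background

For $K\in L^2([0,T]^2)$ the canonical representation is due to Hitsuda [12] and Kailath [13]. It amounts to a triangular factorization of $I+K$. Gohberg and Krein [10] obtained such factorizations for $K$ in the Macaev ideal. Andrews and Ward [2] treated diagonally dominant operators, and Engibaryan [8, 9] treated integral operators with $K(s,t)\le0$. These results concern bounded operators, whereas the covariance operator of fractional noise with $H<1/2$ is unbounded.

In the opposite direction, Larson [14], building on Andersen [1], showed that a small compact perturbation of the identity need not admit a factorization. His theorem gives no pointwise information on kernels.

For stationary increments, Dzhaparidze, van Zanten and Zareba [7] derived moving average representations from Krein's theory of strings. Bessonov [4, 5] proved that positive, bounded and invertible Wiener–Hopf operators admit triangular factorization. In our setting this gives a fundamental Brownian motion when $G$ has stationary increments and its noise has a bounded covariance operator.

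### 2.2. A one-sided condition

Write $G(\Delta)$ for the increment of $G$ over an interval $\Delta=[s,t)$. We use the same letter for a kernel and its integral operator. Our condition is
$$\mathbb E\,G(\Delta)G(\Delta')\le\int_\Delta\!\int_{\Delta'}\overline K(s,t)\,ds\,dt\qquad\text{for all disjoint }\Delta,\Delta'.\tag{2.1}$$
Here $\overline K=K'+K''$ is a sum of symmetric kernels, $K'\in L^2([0,T]^2)$, and $K''$ is pointwise nonnegative with operator norm less than $1/2$ on $L^2([0,T])$.

The main example is
$$\overline K(s,t)=k(|s-t|),\qquad 0\le k\in L^1([0,T]),\tag{2.2}$$
for which one takes $K'=\overline K\wedge b$ with a large constant $b$.

**Theorem 2.1.**

(i) *Under (2.1), $X$ has a continuous fundamental martingale $N$, and*
$$X_t=\int_0^t\hat g(s,t)\,dN_s,\qquad \hat g(s,t)=\frac{d}{d\langle N\rangle_s}\mathbb E\,X_tN_s .$$

(ii) *If (2.1) holds with $\overline K=0$ and $s\mapsto\mathbb E\,G_sG_t$ is absolutely continuous for each $t$, then the martingale (1.2) is fundamental.*

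(iii) *Suppose (1.1) holds with $|K(s,t)|\le k(|s-t|)$ and $k\in L^1([0,T])$. Then the equation*
$$L(s,t)+\int_0^tK(s,r)L(r,t)\,dr=-K(s,t),\qquad 0\le s,t\le T,\tag{2.3}$$
*has a unique solution with $L(\cdot,t)\in L^1$. Put*
$$\phi(s)=1-\int_0^sL(s,r)\,dr,\quad q(s,t)=1+\int_s^tL(s,r)\,dr,\quad \hat q(s,t)=1-\int_s^tL(r,s)\,dr.$$
*Then $\overline B_t=\mathbb E\big(\int_0^t\phi\,dB\mid\mathcal F^X_t\big)$ is a fundamental Brownian motion, and*
$$\overline B_t=\int_0^tq(s,t)\,dX_s,\qquad X_t=\int_0^t\hat q(s,t)\,d\overline B_s .$$

Integrability of $k$ cannot be weakened.

**Theorem 2.2.** *Let $k:(0,T]\to[0,\infty)$ be nonincreasing with $\int_0^Tk=\infty$. There is a process $G$ satisfying (1.1) with*
$$|K(s,t)|\le k(|s-t|),\qquad \sup_s\int_0^T|K(s,t)|\,dt<\infty,$$
*such that the operator $K$ is compact and $X$ has infinite multiplicity.*

Thus, for nonincreasing $k\ge0$, each of the bounds $K\le k(|s-t|)$ and $|K|\le k(|s-t|)$ guarantees unit multiplicity **if and only if** $k$ is integrable.

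**Remark 2.3.**

1. Condition (2.1) does not require that $G$ have a kernel. It holds for all square integrable and all weakly singular kernels, and in the form (2.2) it is preserved by independent sums.

2. Off the diagonal, the kernels of fBm and of sub-fractional Brownian motion are
$$H(2H-1)|s-t|^{2H-2}\quad\text{and}\quad H(2H-1)\big(|s-t|^{2H-2}-(s+t)^{2H-2}\big).$$
Both are nonpositive for $H\le1/2$. So is the bifractional kernel displayed in [6], when the product of its two parameters is at most $1/2$. Part (ii) applies in these cases. For the remaining parameters the kernels are weakly singular, so part (i) covers every finite independent sum of such processes.

3. Part (iii) extends the formulas of [6] by the classical argument of [10]. In [6] the arguments of $L$ in the definition of $\phi$ appear in the opposite order. The example $K\equiv1$ shows that the order above is the correct one.

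### 2.3. Stationary increments

**Theorem 2.4.** *Let $G$ have stationary increments.*

(i) *For every $z>0$ the martingale*
$$M^z_t=\mathbb E\Big(\int_0^te^{zs}\,dB_s\,\Big|\,\mathcal F^X_t\Big)$$
*is fundamental. In particular, $X$ always has unit multiplicity.*

(ii) *If (2.1) holds with a kernel of the form (2.2), then $M=M^0$ is fundamental and $d\langle M\rangle_t$ is equivalent to Lebesgue measure. Hence $X$ has a fundamental Brownian motion.*

(iii) *There is a process $G$ with stationary increments for which $(\mathcal F^X_t)$ has a jump and $M$ is not fundamental.*

The proof of (i) uses an operator identity of the kind introduced by Sakhnovich [16], and the growth estimate behind the Krein–de Branges formula for exponential type (see [15]). When the associated Hamiltonian has determinant one, unit multiplicity also follows from [5]; we make no such assumption. The example in (iii) is akin to the indivisible intervals of Belov and Borichev [3].

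## 3. Notation and auxiliary results

### 3.1. Spectral representation

For a step function $f$ put $X(f)=\int f\,dX$. Let $\mathcal H_t$ be the closed linear span of $X_s$, $s\le t$, with $\langle\xi,\eta\rangle=\mathbb E\,\xi\eta$, and let $\mathcal H=\mathcal H_T$. The projections $P_t$ onto $\mathcal H_t$ are left continuous in $t$. They define a spectral measure on $[0,T)$ by $P([s,t))=P_t-P_s$. For $\mathcal E\subset\mathcal H$, let $\mathcal Z(\mathcal E)$ be the closed span of all $P_t\xi$ with $\xi\in\mathcal E$.

We use the spectral theorem in the form underlying the Hida–Cramér theory [11]. There are a finite measure $m$ and nonzero Hilbert spaces $\mathcal H(s)$ such that
$$\mathcal H=\int^\oplus\mathcal H(s)\,m(ds),\qquad\langle P(\Delta)\xi,\eta\rangle=\int_\Delta\xi(s)\cdot\eta(s)\,m(ds).$$
The equivalence class of $m$ is the *spectral type* of $X$, and $\operatorname{ess\,sup}\dim\mathcal H(s)$ is its *multiplicity*. For countable $\mathcal E$, the fibers of $\mathcal Z(\mathcal E)$ are spanned by the vectors $\xi(s)$, $\xi\in\mathcal E$. The martingale $P_t\xi$ is fundamental exactly when $\xi$ is *cyclic*, that is, $\mathcal Z(\xi)=\mathcal H$.

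Since $\|X(f)\|\ge\|f\|_2$, the map $X(f)\mapsto f$ extends to a contraction $\iota:\mathcal H\to L^2([0,T])$. Its adjoint is $\iota^*f=\mathbb E(\int f\,dB\mid\mathcal F^X_T)$. With $e_z=\iota^*(e^{z\,\cdot})$ we have $M^z_t=P_te_z$.

Finally, $\chi_\Delta$ denotes multiplication by $\mathbf 1_\Delta$, and $\chi_t=\chi_{[0,t)}$.

### 3.2. Negatively correlated increments

In this subsection we assume (2.1) with $\overline K=0$. Then $\langle X(f^+),X(f^-)\rangle\le0$, and hence
$$\|X(f^\pm)\|\le\|X(f)\|,\qquad\|X(|f|)\|\le\|X(f)\|.\tag{3.1}$$
This is the first Beurling–Deny condition of potential theory. Parts (a) and (b) below are versions of the maximum principle and of Kato's inequality.

Let $C_t$ be the closure of the set of $X(f)$, where $f\ge0$ is a step function supported in $[0,t)$. Let
$$C^*_t=\{e\in\mathcal H_t:\langle e,\xi\rangle\ge0\text{ for all }\xi\in C_t\}.$$
Clearly $P_tC_u^*\subset C^*_{t\wedge u}$.

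**Lemma 3.1.**

(a) *$C^*_t\subset C_t$. If $e\in C_u^*$ and $s<t\le u$, then $(P_t-P_s)e\in C_t^*$.*

(b) *Let $e\in C_u^*$, and let $\Pi_e$ be the projection onto $\mathcal Z(e)$. For step functions $f$ on $[0,u)$,*
$$\langle e,X(|f|)\rangle\le\|e\|\,\|\Pi_eX(f)\|.\tag{3.2}$$
*If $e'$ and $e-e'$ belong to $C_u^*$, then $e'\in\mathcal Z(e)$.*

(c) *$X$ has unit multiplicity, and $m$ has no atoms.*

*Proof.* (a) For $e\in C_t^*$ and $f$ supported in $[0,t)$, we have $\langle X(f^+)-e,X(f^-)\rangle\le0$. Therefore $\|X(f^+)-e\|\le\|X(f)-e\|$. Letting $X(f)\to e$ gives $e\in C_t$.

Now let $e\in C_u^*$ and $w=(P_t-P_s)e$. Then $w\perp\mathcal H_s$. For $\Delta\subset[s,t)$,
$$\langle w,X(\Delta)\rangle=\langle e,X(\Delta)\rangle-\langle P_se,X(\Delta)\rangle\ge0,$$
because $P_se\in C_s$. Thus $w\in C_t^*$.

(b) Write $f=\sum_jf_j\mathbf 1_{\Delta_j}$, where $\Delta_1,\Delta_2,\dots$ are consecutive intervals partitioning $[0,u)$. Put $c_{ij}=\langle P(\Delta_i)e,X(\Delta_j)\rangle$. Then $c_{ij}=0$ for $j<i$, and $c_{ij}\le0$ for $j>i$ by (a). Hence
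$$\Big\langle\sum_i\operatorname{sign}(f_i)P(\Delta_i)e,\;X(f)\Big\rangle=\sum_{i,j}\operatorname{sign}(f_i)f_jc_{ij}\ge\sum_{i,j}|f_j|c_{ij}=\langle e,X(|f|)\rangle .$$
The first vector on the left lies in $\mathcal Z(e)$ and has norm at most $\|e\|$. This proves (3.2).

Next, $|\langle e',X(f)\rangle|\le\langle e',X(|f|)\rangle\le\langle e,X(|f|)\rangle$. Thus $|\langle e',\xi\rangle|\le\|e\|\|\Pi_e\xi\|$ for all $\xi\in\mathcal H_u$. The choice $\xi=e'-\Pi_ee'$ gives $e'\in\mathcal Z(e)$.

(c) We first show that $\mathcal E=\bigcup_uC_u^*$ spans $\mathcal H$. The projection $\Pi$ onto $\mathcal E^\perp$ commutes with every $P_t$. Put $Y_t=\Pi X_t\in\mathcal H_t$. For $s<t$ we have $-P_s(X_t-X_s)\in C_s^*$, so $P_s(Y_t-Y_s)=0$. Thus $Y_t=P_tY_T$, and
$$\langle Y_T,X_t-X_s\rangle=\|Y_t-Y_s\|^2\ge0 .$$
It follows that $Y_T\in C_T^*\cap\mathcal E^\perp=\{0\}$, and hence $\Pi=0$.

Let $e\in C_u^*$ and $e'\in C_{u'}^*$ with $u\le u'$. By (b), both $e$ and $P_ue'$ lie in $\mathcal Z(e+P_ue')$. So $e(s)$ and $e'(s)$ are collinear for almost all $s<u$, while $e(s)=0$ for $s\ge u$. Applying this to a countable dense subset of $\mathcal E$ gives $\dim\mathcal H(s)=1$ almost everywhere.

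Finally, let $e\in C_u^*$ and $t<u$, and put $w=e-P_te\in C_u^*$. By (3.1), the functionals
$$\ell_\varepsilon(X(f))=\langle w,X(f\mathbf 1_{[t,t+\varepsilon)})\rangle$$
have norm at most $\|w\|$ on $\mathcal H_u$. As $\varepsilon\to0$ they tend to zero on each $X(f)$ by mean square continuity, and therefore on all of $\mathcal H_u$. On $\mathcal H_{t+}=\bigcap_{r>t}\mathcal H_r$ they all coincide with $\langle w,\cdot\rangle$. Hence $P(\{t\})e=0$. This also holds for $t\ge u$, so $P(\{t\})=0$. ∎

### 3.3. A factorization lemma

**Lemma 3.2.** *Let $m$ be a finite measure on $[0,T)$ without atoms. Let $D,D^\#,F$ be bounded self-adjoint operators on $L^2(m)$, such that $D^\#\pm D$ preserve nonnegative functions and $F$ is Hilbert–Schmidt. Suppose that $S=D-F$ and $S^\#=D^\#-F$ have norms at most $\rho<1$.*

*Let $Q_t$ be the projection onto $\chi_tL^2(m)$ that is orthogonal for the product $((I-S)f,g)$. Then there is a bounded invertible operator $W$ with $Q_tW=W\chi_t$ for all $t$.*

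*Proof.* Note that $|Df|\le D^\#|f|$. Also $|Ff|\le\psi\|f\|$, where $\psi(s)=\|F(s,\cdot)\|$ belongs to $L^2(m)$. Put
$$b=2+2\|D^\#\|,\qquad\Psi=\sum_{l\ge0}b^{-l}(D^\#)^l\psi\in L^2(m).$$
The identity $(\chi_uD)^n-(\chi_uS)^n=\sum_{l<n}(\chi_uD)^l\chi_uF(\chi_uS)^{n-1-l}$ gives
$$\big|(\chi_uD)^nf-(\chi_uS)^nf\big|\le b^n\Psi\|f\|.\tag{3.3}$$
Let $\pi_j$ be the partition into $2^j$ intervals of equal mass for the measure $\Psi^2dm+dt$. The partition points are dense, and $\|\chi_\Delta\Psi\|\le C2^{-j/2}$ for $\Delta\in\pi_j$.

*Step 1: finite partitions.* Define
$$W_j=\sum_{\Delta=[s,t)\in\pi_j}(I-Q_s)\chi_\Delta .$$
The summands have orthogonal ranges in the new product. The new norm of $(I-Q_s)\chi_\Delta f$ is the distance from $\chi_\Delta f$ to $\chi_sL^2(m)$, so it lies between $\sqrt{1-\rho}\,\|\chi_\Delta f\|$ and $\sqrt{1+\rho}\,\|\chi_\Delta f\|$. Moreover, $W_j-I$ is nilpotent. Hence $W_j$ and $W_j^{-1}$ are bounded uniformly in $j$. At the points $t$ of $\pi_j$ we have $Q_tW_j=W_j\chi_t$.

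Let $\Delta=[s,t)\in\pi_j$ split into $\Delta'=[s,u)$ and $\Delta''=[u,t)$ in $\pi_{j+1}$. For $f$ supported in $\Delta''$,
$$g:=(I-Q_u)f=\sum_{n\ge0}(\chi_uS)^nf .$$
Indeed, this sum agrees with $f$ outside $[0,u)$ and is annihilated by $\chi_u(I-S)$. Since $g=(I-Q_s)g=(I-Q_s)\chi_\Delta g$, we obtain
$$W_{j+1}=W_j(I+\Lambda_j),\qquad\Lambda_j=\sum_{\Delta\in\pi_j}\chi_{\Delta'}\sum_{n\ge1}(\chi_uS)^n\chi_{\Delta''}.$$
In particular, the products $\Pi_{i,j}=(I+\Lambda_i)\cdots(I+\Lambda_j)=W_i^{-1}W_{j+1}$ are bounded by a constant $C_0\ge1$.

*Step 2: removing $F$.* Let $n_j$ be the largest integer with $b^{n_j}\le2^{j/4}$, and put
$$\widetilde\Lambda_j=\sum_{\Delta\in\pi_j}\chi_{\Delta'}\sum_{n=1}^{n_j}(\chi_uD)^n\chi_{\Delta''}.$$
Both $\Lambda_j$ and $\widetilde\Lambda_j$ are block diagonal, so (3.3) yields
$$\delta_j:=\|\Lambda_j-\widetilde\Lambda_j\|\le2C\,2^{-j/4}+\frac{\rho^{n_j+1}}{1-\rho}.$$
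This sequence is summable. Expanding the corresponding products $\widetilde\Pi_{i,j}$ in the differences $\widetilde\Lambda_l-\Lambda_l$, we get
$$\sup_j\|\widetilde\Pi_{i,j}-\Pi_{i,j}\|\le C_0\Big(\exp\Big(C_0\sum_{l\ge i}\delta_l\Big)-1\Big)\xrightarrow[i\to\infty]{}0.\tag{3.4}$$

*Step 3: convergence.* Steps 1 and 2 apply equally to $D^\#$ and $S^\#$, with the same partitions. The resulting products $\widetilde\Pi^\#_{i,j}$ are therefore uniformly bounded. On nonnegative functions they increase with $j$, so they converge strongly. For $j'>j$,
$$\big|(\widetilde\Pi_{i,j'}-\widetilde\Pi_{i,j})f\big|\le(\widetilde\Pi^\#_{i,j'}-\widetilde\Pi^\#_{i,j})|f|.$$
Hence $\widetilde\Pi_{i,j}$ converges strongly as $j\to\infty$. The same argument applies to the adjoints.

By (3.4), $W_j\to W$ and $W_j^*\to W^*$ strongly for some $W$. Both limits are bounded below, so $W$ is invertible. The relation $Q_tW=W\chi_t$ holds at all partition points and extends to every $t$ by left continuity. ∎

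## 4. Proof of Theorem 2.1

### 4.1. Proof of (i)

Put $c=\|K'\|+\|K''\|$. The operator $cI-\overline K$ is nonnegative definite. Let $X^0$ be the sum of $X$ and an independent centered Gaussian process whose noise has this covariance operator. Then
$$\|X^0(f)\|^2=\|X(f)\|^2+((cI-\overline K)f,f),$$
and consequently
$$\|X(f)\|^2\le\|X^0(f)\|^2\le(1+2c)\|X(f)\|^2.\tag{4.1}$$
By (2.1), disjoint increments of $X^0$ are nonpositively correlated. In this subsection $\iota$, $e_0$, $m$ and the cones refer to $X^0$, whose space and spectral measure we denote by $\mathcal H^0$ and $P^0$.

By Lemma 3.1(c), we may identify $\mathcal H^0$ with $L^2(m)$, where $m$ has no atoms. We choose the signs in the fibers so that $e_0(s)\ge0$.

We claim that $\iota^*$, and hence $\iota$, preserves nonnegative functions. Let $0\le f\le1$. Then $\iota^*f$ and $e_0-\iota^*f$ belong to $C_T^*$. By Lemma 3.1(b), $\iota^*f$ vanishes wherever $e_0$ does. By Lemma 3.1(a), for every interval $\Delta$,
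$$\int_\Delta(\iota^*f)\,e_0\,dm=\langle P^0(\Delta)\iota^*f,P^0(\Delta)e_0\rangle\ge0.$$
So $\iota^*f\ge0$, and the claim follows by scaling and approximation.

Now take
$$D=\iota^*(cI-K'')\iota,\qquad D^\#=\iota^*(cI+K'')\iota,\qquad F=\iota^*K'\iota .$$
The operators $D^\#\pm D$ preserve nonnegative functions, and $F$ is Hilbert–Schmidt. By the choice of $c$, both $S=D-F$ and $S^\#=D^\#-F$ are nonnegative definite. For $\xi=X^0(f)$,
$$\langle(I-S)\xi,\xi\rangle=\|X(f)\|^2,\qquad\langle(I-S^\#)\xi,\xi\rangle\ge(1-2\|K''\|)\|X(f)\|^2.$$
By (4.1), $S$ and $S^\#$ have norm less than one. Thus Lemma 3.2 applies.

The map $X^0(f)\mapsto X(f)$ identifies $\mathcal H$ with $L^2(m)$ equipped with the product $((I-S)\cdot,\cdot)$, and it identifies $P_t$ with $Q_t$. The vector $\xi=W1$ is cyclic, because $P_t\xi=W\mathbf 1_{[0,t)}$. Also $\|P(\Delta)\xi\|^2\asymp m(\Delta)$. Hence $N_t=P_t\xi$ is a fundamental martingale with continuous variance, and so it has a continuous version. The formula for $\hat g$ follows by computing $\mathbb E\,X_tN_s$.

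We have also shown that **$X$ and $X^0$ have the same spectral type.**

### 4.2. Proof of (ii)

Taking $e=e_0$ in (3.2) gives
$$\|\iota\xi\|_{L^1}\le\|e_0\|\,\|\Pi_{e_0}\xi\|,\qquad\xi\in\mathcal H.\tag{4.2}$$
So $e_0$ is cyclic provided $\iota$ is injective.

Suppose $X(f_n)\to\xi$ and $\|f_n\|_2\to0$. By (3.1), along a subsequence $X(f_n^\pm)$ converge weakly to some $\xi^\pm$, and $\xi=\xi^+-\xi^-$. Taking convex combinations, we find step functions $g_n\ge0$ with $X(g_n)\to\xi^+$ in norm and $\|g_n\|_2\to0$.

Fix a step function $h\ge0$ and put $u_n=g_n\wedge h$. By (3.1), the sequence $X(u_n)$ is bounded. By dominated convergence,
$$\langle X(u_n),X_t\rangle=\int_0^Tu_n(s)\,\frac{\partial}{\partial s}\mathbb E\,X_sX_t\,ds\to0 .$$
Thus $X(u_n)\to0$ weakly. The functions $g_n-u_n$ and $h-u_n$ are nonnegative and have disjoint supports, so
$$0\ge\langle X(g_n-u_n),X(h-u_n)\rangle\ge\langle X(g_n),X(h)\rangle-\langle X(g_n+h),X(u_n)\rangle .$$
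In the limit, $\langle\xi^+,X(h)\rangle\le0$. Taking $h=g_l$ and letting $l\to\infty$ gives $\xi^+=0$. Likewise $\xi^-=0$.

### 4.3. Proof of (iii)

Call a kernel *dominated* if its modulus is at most $\ell(s-t)$ for some $\ell\in L^1(\mathbb R)$. Dominated kernels form an algebra.

Write $K=K_a+K_b$, where $|K_b|\le b$ and $K_a$ has a majorant of $L^1$ norm at most $1/2$. Restrict all operators to $[0,t]$, and put $A=I+K$ and $R=(I+K_a)^{-1}$. On $L^2([0,t])$ we have $\|A^{-1}\|\le1$ and
$$A^{-1}=R-R\,(K_b-K_bA^{-1}K_b)\,R .$$
The kernel in parentheses is bounded by $b+b^2T$, and $R-I$ is dominated by the Neumann series. Hence $A^{-1}-I$ is dominated uniformly in $t$, and $A$ is also invertible on $L^1([0,t])$. So (2.3) has a unique solution $L$, and it is dominated on the whole square.

Let $V$ and $U$ have kernels $L(s,t)\mathbf 1_{s<t}$ and $L(s,t)\mathbf 1_{s>t}$. Conjugation by the weight $e^{\gamma s}$ with large $\gamma$ makes the norm of $V$ less than one. Hence $I+V$ is invertible on each $L^2([0,t])$.

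Equation (2.3) reads $(I+K)(I+V)=I-U$. Therefore
$$(I+V)^*(I+K)(I+V)-I=(I+V^*)(I-U)-I .$$
The left side is symmetric, and the kernel of the right side vanishes for $s<t$. Both sides are thus zero. It follows that $f\mapsto X((I+V)f)$ is an isometry of $L^2([0,t])$ onto $\mathcal H_t$.

Since $q(\cdot,t)=(I+V)\mathbf 1_{[0,t)}$ on $[0,t)$, the process $\overline B_t=\int_0^tq(s,t)\,dX_s$ is a fundamental Brownian motion. On $[0,t)$ we have $(I+K)(I+V)\mathbf 1_{[0,t)}=(I-U)\mathbf 1_{[0,t)}=\phi$, which means that $\overline B_t=P_t\iota^*\phi$. Finally, $(I+V)^{-1}=I-U^*$ gives the formula with $\hat q$. ∎

## 5. Proof of Theorem 2.2

By scaling, assume $T=1$. Since $k$ may be replaced by $k/C$, it suffices to obtain $|K|\le Ck$ with an absolute constant $C$.

We take $K=\sum_jK_j$. The triangular factor of $I+K_j$ will be close to a rotation, which carries $j$ disjointly supported functions to $j$ others, interlaced on a finer scale.

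### 5.1. Dyadic operators

Let $d(s,t)\ge|s-t|$ be the length of the smallest dyadic interval containing $s$ and $t$. Let $E_n$ be averaging over the dyadic intervals of level $n$, that is, of length $2^{-n}$. Let $r_n$ equal $1$ on their left halves and $-1$ on their right halves. Put
$$V_n=\tfrac12(1+r_n)E_n(1-r_n).$$
Its kernel vanishes for $s>t$ and satisfies $0\le V_n(s,t)\le2E_n(s,t)$. Also
$$V_n-V_n^*=r_nE_n-E_nr_n,\qquad V_n1=\tfrac12(1+r_n),\tag{5.1}$$
and the operators $r_nE_n$ have mutually orthogonal ranges.

For $n\ge1$ let $w_n=2^{-n}\big(k(2^{-n})-k(2^{1-n})\big)\ge0$. Then
$$\sum_nw_nE_n(s,t)\le k(d(s,t)).\tag{5.2}$$
Summation by parts and $\int k=\infty$ give $\sum_nw_n=\infty$.

We choose parameters recursively, starting from $p_0=h_0=0$. Put $\eta_j=2^{-j-6}/(1+h_{j-1})$. Since $\sum w_n=\infty$, there are integers $p_{j-1}<q_j\le p_j$ and numbers $\varepsilon_n,\gamma_n\in[0,4^{-j}w_n]$ with $\varepsilon_n\le\eta_j^2/\pi$ and
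$$\sum_{p_{j-1}<n<q_j}\varepsilon_n=\pi,\qquad\sum_{q_j\le n\le p_j}\gamma_n=1 .$$
Put $h_j=h_{j-1}+(2j\,2^{p_j})^{1/2}$. Note that $p_j\ge p_{j-1}+2$.

With $\{\cdot\}$ denoting the fractional part, let $\Omega_1=[0,1)$ and, for $i\ge1$,
$$\Omega_{j+1}=\big\{s\in\Omega_j:\{2^{p_j}s\}\ge\tfrac12\big\},\qquad F_{j,i}=\big\{s\in\Omega_j:2^{-i-1}\le\{2^{p_j}s\}<2^{-i}\big\}.$$
The sets $F_{j,i}$ are pairwise disjoint. Put $\varphi_{j,i}=|F_{j,i}|^{-1/2}\mathbf 1_{F_{j,i}}$.

On dyadic intervals of level $p_j$, the measures $\varphi_{l,i}^2\,ds$ with $l\ge j$ all agree with the uniform distribution on $\Omega_j$. The mass of each such interval is at most $2^{j-1-p_j}$, which tends to zero. Hence there is a continuous distribution function $\nu$ such that
$$\lim_{j\to\infty}\int_0^t\varphi_{j,i}\,\varphi_{j,i'}\,ds=\delta_{ii'}\,\nu(t).\tag{5.3}$$

### 5.2. The kernels $K_j$

Fix $j$ and write $\eta=\eta_j$. Let $V=\sum\varepsilon_nV_n$ and $Q=\sum\gamma_nE_n$, summed over the ranges above. Since $\sum\varepsilon_n^2\le\eta^2$, (5.1) gives $\|V-V^*\|\le2\eta$.

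For $i\le j$ put
$$a_i=2^{(i+1)/2}\mathbf 1_{F_{j,i}},\qquad b_i=2^{(i+2)/2}\mathbf 1_{F_{j+1,i}},$$
so that $E_{p_j}a_i^2=E_{p_j}b_i^2=\mathbf 1_{\Omega_j}$. Regarding these functions as multiplication operators, define
$$N=\sum_{i\le j}(b_iVa_i-a_iVb_i),\qquad\mathcal Q=\sum_{i\le j}(a_iQa_i+b_iQb_i),\qquad U=e^N .$$

Consider the functions $\sum_{i\le j}(a_if_i+b_ig_i)$, where $f_i,g_i$ are step functions of level $p_j$ supported in $\Omega_j$. The coordinates $(f_i,g_i)$ are isometric, and in each pair of them
$$N(f,g)=(-Vg,Vf),\qquad\mathcal Q(f,g)=(Qf,Qg).$$
Both operators vanish on the orthogonal complement of this space. Hence $\|N+N^*\|\le2\eta$, and
$$e^{-\eta\tau}\|f\|\le\|e^{\tau N}f\|\le e^{\eta\tau}\|f\|,\qquad\tau\ge0.\tag{5.4}$$

By (5.1), $V1=\frac\pi2+\frac12\sum\varepsilon_nr_n$. So the curve
$$x(\tau)=\cos(\pi\tau/2)\,\varphi_{j,i}+\sin(\pi\tau/2)\,\varphi_{j+1,i}$$
satisfies $\|x'-Nx\|\le\eta/2$. Duhamel's formula gives
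$$\|U\varphi_{j,i}-\varphi_{j+1,i}\|\le\eta,\qquad i\le j.\tag{5.5}$$

Put $\theta=e^{2\eta}-1\le3\eta$. Since $QV=VQ=V$, we may define
$$K_j:=U^*(I+\theta\mathcal Q)U-I=(1+\theta)(U^*U-I)+\theta\mathcal Q .$$
The subspace where all $f_i,g_i$ have level $q_j$ reduces $N$ and $\mathcal Q$. On it $K_j=e^{2\eta}U^*U-I$, and on its complement $K_j=\theta\mathcal Q$. By (5.4), $K_j$ is nonnegative definite and $\|K_j\|\le e^{4\eta}-1\le6\eta\le1$. Its rank is at most $2j\,2^{p_j}$, so
$$\|K_1+\dots+K_j\|_{HS}\le h_j.\tag{5.6}$$

We turn to the pointwise bounds. For a kernel $A$, let $\|A\|_S$ be the larger of $\sup_s\int|A(s,t)|\,dt$ and $\sup_t\int|A(s,t)|\,ds$. Let $[A]$ be the least constant with $|A(s,t)|\le[A]\,k(d(s,t))$. Since $d(s,t)\le\max(d(s,r),d(r,t))$ and $k$ is nonincreasing,
$$[AA']\le[A]\,\|A'\|_S+\|A\|_S\,[A'].$$

On $\Omega_j$, and for the levels $n$ in use, $E_na_i=2^{-(i+1)/2}$ and $E_nb_i=2^{-(i+2)/2}$. Together with (5.2) and disjointness of supports, this gives
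$$\|N\|_S\le2\sqrt2\,\pi,\qquad\|\mathcal Q\|_S\le1,\qquad[N],\,[\mathcal Q]\le2^{j+3}4^{-j}.$$
Summing the exponential series, we get $\|K_j\|_S\le C$ and $[K_j]\le C2^{-j}$, with an absolute constant $C$.

For each $s$, at most two of the functions $K_j(s,\cdot)$ are nonzero. Therefore $K=\sum_jK_j$ satisfies both bounds in the theorem. The series converges in operator norm, so $K$ is compact and nonnegative definite. Define $G$ by (1.1).

### 5.3. The multiplicity

Let $\|Z\|_r$ be the operator norm of the kernel $|Z(s,t)|$. This is a Banach algebra norm, bounded by each of $\|Z\|_{HS}$ and $\|Z\|_S$. Let $\mathcal W$ be the group of operators $W$ such that $W-I$ and $W^{-1}-I$ have kernels of finite norm $\|\cdot\|_r$ vanishing for $s>t$.

If $E$ is symmetric and $\|E\|_r\le1/8$, then
$$I+E=(I+Z)^*(I+Z),\qquad I+Z\in\mathcal W,\qquad\|Z\|_r\le2\|E\|_r.\tag{5.7}$$
Indeed, $Z$ is the fixed point of the contraction $Z\mapsto(E-Z^*Z)\mathbf 1_{s<t}$ in the ball of radius $2\|E\|_r$.

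Let $A_j=I+K_1+\dots+K_j$. We construct $W_j\in\mathcal W$ with $A_j=W_j^*W_j$, starting from $W_0=I$. Since $A_j\ge I$, any such factor satisfies $\|W_j^{-1}\|\le1$.

Suppose $W=W_{j-1}$ is given. From
$$W^{-1}-I=(W^*-I)-(A_{j-1}-I)W^{-1}$$
we see that $W^{-1}-I$ is the part $s<t$ of the kernel $-(A_{j-1}-I)W^{-1}$. By (5.6), $\|W^{-1}-I\|_{HS}\le h_{j-1}$. Thus $E'=(W^{-1})^*K_jW^{-1}-K_j$ satisfies $\|E'\|_{HS}\le12h_{j-1}\eta_j$. With $U,\mathcal Q,\theta$ taken at stage $j$,
$$A_j=(UW)^*(I+E)\,UW,\qquad E=\theta\mathcal Q+(U^{-1})^*E'U^{-1}.$$
Here $\|E\|_r\le16(1+h_{j-1})\eta_j=2^{-j-2}$. Apply (5.7) and set $W_j=(I+Z)UW_{j-1}$.

Put $f_{j,i}=W_j^{-1}\varphi_{j+1,i}$. For $j\ge i$, (5.4) and (5.5) give
$$\|f_{j,i}-f_{j-1,i}\|\le\|\varphi_{j+1,i}-(I+Z)U\varphi_{j,i}\|\le2^{-j}.$$
So $f_{j,i}$ converges in $L^2$ to some $f_i$.

The projection onto $L^2([0,t])$ that is orthogonal for $(A_j\cdot,\cdot)$ equals $W_j^{-1}\chi_tW_j$. It also equals $(\chi_tA_j\chi_t)^{-1}\chi_tA_j$, with the inverse taken on $L^2([0,t])$. It therefore converges in norm to the corresponding projection for $I+K$. By (5.3),
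$$\langle P_tX(f_i),X(f_{i'})\rangle=\lim_j\,(\chi_t\varphi_{j+1,i},\varphi_{j+1,i'})=\delta_{ii'}\,\nu(t).$$
Thus the $P_tX(f_i)$, $i\ge1$, are independent martingales with the same nonzero variance function. On a set of positive $m$-measure, the fibers of the vectors $X(f_i)$ are nonzero and mutually orthogonal. The multiplicity is infinite. ∎

## 6. Proof of Theorem 2.4

### 6.1. The integration operator

Let $v(t)=\mathbb EX_t^2$, so that $\langle X_s,X_t\rangle=\frac12\big(v(s)+v(t)-v(|s-t|)\big)$. Define a bounded operator on $\mathcal H$ by
$$J\xi=\int_0^T(\iota\xi)(r)\,X_r\,dr .$$
It maps $\mathcal H_{t+}$ into $\mathcal H_t$. Since $JX_a=\int_0^aX_r\,dr$, integration of the covariance gives
$$\langle(J+J^*)X_a,X_b\rangle=\tfrac12\big(a\,v(b)+b\,v(a)\big).$$
Recall that $\langle e_0,X_b\rangle=b$. The vector $y=T^{-1}\big((J+J^*)X_T-\tfrac12v(T)e_0\big)$ therefore satisfies $\langle y,X_b\rangle=v(b)/2$, and
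$$(J+J^*)\xi=\langle\xi,y\rangle e_0+\langle\xi,e_0\rangle y.\tag{6.1}$$
We need three facts.

**(A) The operators $\iota$ and $J$ are injective.** If $\iota\xi=0$, then $J\xi=0$ and $\langle\xi,e_0\rangle=0$. Pairing (6.1) with $X_a$ gives $\int_0^a\langle\xi,X_r\rangle\,dr=a\langle\xi,y\rangle$. So $\langle\xi,X_r\rangle$ is constant in $r$. It vanishes at $r=0$, and hence $\xi=0$.

Since $(\iota J\xi)(s)=\int_s^T\iota\xi$, the operator $J$ is injective too. Injectivity of $\iota$ also gives $\mathcal H_{0+}=\{0\}$, that is, $m(\{0\})=0$.

**(B) For every $\xi\in\mathcal H$,**
$$(J^*\xi)(s)=\langle P_s\xi,y\rangle\,e_0(s)+\langle P_s\xi,e_0\rangle\,y(s).\tag{6.2}$$
Indeed, for $\Delta=[s,t)$, invariance of $\mathcal H_s$ and $\mathcal H_t$ under $J$ gives
$$P(\Delta)J^*\xi=P(\Delta)(J+J^*)P_s\xi+P(\Delta)J^*P(\Delta)\xi .$$
For $\zeta\in\mathcal H_t$ we have $P(\Delta)J\zeta=P(\Delta)\int_s^t(\iota\zeta)(r)X_r\,dr$. Hence $\|P(\Delta)JP(\Delta)\|\le C|\Delta|^{1/2}$. Now sum over a partition and let its mesh tend to zero. Identity (6.1) and left continuity of $P_s$ yield (6.2).

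By (A), the range of $J^*$ is dense. So $e_0(s)$ and $y(s)$ span $\mathcal H(s)$ almost everywhere.

**(C) We have $e_0(s)\cdot y(s)\,m(ds)=\frac12\,ds$.** Time reversal $X_a\mapsto X_t-X_{t-a}$ extends to a unitary involution $\tau_t$ of $\mathcal H_t$. Pairing with $X_a$, $a\le t$, shows that
$$\tau_tP_te_0=P_te_0,\qquad P_ty+\tau_tP_ty=X_t.\tag{6.3}$$
Hence $2\langle P_ty,e_0\rangle=\langle X_t,e_0\rangle=t$.

### 6.2. Proof of (i)

By (C), the measure
$$\sigma(ds)=|e_0(s)|\,|y(s)|\,m(ds)-\tfrac12\,ds$$
is nonnegative. We show that it is zero.

First, $\sigma$ has no atoms. Indeed, $P(\{t\})JP(\{t\})=0$, so by (6.1) one of the vectors $P(\{t\})e_0$ and $P(\{t\})y$ vanishes.

Fix $z>0$. Pairing with $X_a$ shows that $e_z=e_0+zJ^*e_z$. By (6.2),
$$e_z(s)=a_se_0(s)+b_sy(s),\qquad a_s=1+z\langle P_se_z,y\rangle,\quad b_s=z\langle P_se_z,e_0\rangle.\tag{6.4}$$
Let $u=P_se_z$ and $\kappa(s)=\|u\|^2$. Since $Ju\in\mathcal H_s$, (6.1) gives
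$$\kappa(s)=\langle e_0,u\rangle+z\langle u,Ju\rangle=\langle e_0,u\rangle\big(1+z\langle y,u\rangle\big)=a_sb_s/z.\tag{6.5}$$
Moreover, $\langle e_z,X_s\rangle\ge s$ and $\|\iota\|\le1$, so
$$s^2/v(s)\le\kappa(s)\le Te^{2zT},\qquad s>0.\tag{6.6}$$

From (6.4), (6.5) and (C),
$$d\kappa=|a_se_0+b_sy|^2\,dm\ \ge\ 2a_sb_s\big(|e_0||y|+e_0\cdot y\big)\,dm=2z\kappa(s)\,\big(ds+\sigma(ds)\big).$$
The right side has no atoms, so it is dominated by the continuous part of $d\kappa$. The jumps of $\log\kappa$ are positive. Hence, for $s>0$,
$$\log\kappa(T)-\log\kappa(s)\ge2z\big(T-s+\sigma([s,T))\big).$$
Use (6.6), divide by $2z$ and let $z\to\infty$. This gives $\sigma([s,T))\le s$ for all $s>0$, so $\sigma=0$.

Thus equality holds in the Cauchy–Schwarz inequality for $e_0(s)$ and $y(s)$. They are nonnegative multiples of one vector, and they span $\mathcal H(s)$. So $\dim\mathcal H(s)=1$.

For any $z>0$ and $s>0$, we have $a_sb_s>0$ by (6.5) and (6.6). By (6.4), $e_z(s)\ne0$ almost everywhere, and $e_z$ is cyclic.

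### 6.3. Proof of (ii)

It suffices to show that $m$ is absolutely continuous. Indeed, (C) then implies that $m$ is equivalent to Lebesgue measure and that $e_0(s)\ne0$ almost everywhere.

The process $X^0$ of Section 4.1 has stationary increments and the same spectral type as $X$. So we may assume $\overline K=0$. By (A) and (4.2), $e_0$ is then cyclic. The spectral type is therefore that of $\alpha(t)=\|P_te_0\|^2$, which is continuous by Lemma 3.1(c).

Let $0<a\le s<t$, and let $P'_t$ be the projection onto the span of the increments of $X$ in $[a,t]$. Put
$$w=(P_t-P_s)e_0,\qquad w'=(P'_t-P'_s)e_0 .$$
By Lemma 3.1(a), applied to the shifted process, $w'$ is a limit of $X(f)$ with $f\ge0$ supported in $[a,t)$. It is therefore nonpositively correlated with the increments in $[0,a]$, and it is orthogonal to those in $[a,s]$. Since $P_se_0\in C_s$,
$$\langle w,w'\rangle=\|w'\|^2-\langle P_se_0,w'\rangle\ge\|w'\|^2 .$$
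Hence $\|w\|\ge\|w'\|$. By stationarity, this says that
$$\alpha(t)-\alpha(s)\ge\alpha(t-a)-\alpha(s-a).$$
So $\alpha$ is convex and continuous on $[0,T]$, and hence absolutely continuous.

### 6.4. Proof of (iii)

By scaling, assume $T>\pi$. Let $b=3/4$, $\lambda_n=b+2n$ and $x=s-\pi/2$. With independent standard normal variables $\alpha_n,\beta_n$, put
$$G_t=\sum_{n\ge1}n^{b/2}\int_0^t(\alpha_n\cos\lambda_nx+\beta_n\sin\lambda_nx)\,ds .$$
This process has stationary increments. It is continuous in mean square, since $\sum n^{b-2}<\infty$.

Let $h(s)=(\cos x)^b\,\mathbf 1_{[0,\pi]}(s)$ and $f=h'\in L^2$. For $n\ge0$,
$$\int h(s)e^{i\lambda_nx}\,ds=2^{-b}\int_{-\pi/2}^{\pi/2}(1+e^{2ix})^be^{2inx}\,dx=2^{-b}\pi\,\mathbf 1_{n=0}.$$
Thus $\int fe^{i\lambda_nx}\,ds=0$ for $n\ge1$, while $\int f\sin(bx)\,ds\ne0$.

Let $f_\varepsilon$ be the convolution of $f$ with a smooth approximate identity supported in $[0,\varepsilon]$. Then $\int f_\varepsilon\,dG=0$, so $\int f_\varepsilon\,dB\in\mathcal H_{\pi+\varepsilon}$. Consequently $\zeta=\int f\,dB$ belongs to $\mathcal H_{\pi+}$.

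Put $c_n=\binom{-b}{n}$. The numbers $(-1)^nc_n$ decrease and are $O(n^{b-1})$. Locally uniformly in $|x|<\pi/2$,
$$\sum_{n\ge0}c_n\sin\lambda_nx=\operatorname{Im}\big(e^{ibx}(1+e^{2ix})^{-b}\big)=\operatorname{Im}(2\cos x)^{-b}=0 .$$
Therefore the square integrable variable
$$\eta=\int_0^\pi\sin(bx)\,dB_s+\sum_{n\ge1}c_nn^{-b/2}\beta_n$$
is orthogonal to all increments of $X$ inside $(0,\pi)$, and hence to $\mathcal H_\pi$. But $\mathbb E\,\eta\zeta\ne0$. So $\xi=\zeta-P_\pi\zeta$ is a nonzero element of $\mathcal H_{\pi+}\ominus\mathcal H_\pi$, and the filtration jumps at $\pi$.

Finally, $f$ is odd about $\pi/2$, and $\iota P_\pi e_0$ is even about $\pi/2$ by (6.3). For $t>\pi$ this gives
$$\langle\xi,M_t\rangle=\langle\xi,e_0\rangle=\int_0^\pi f\,(1-\iota P_\pi e_0)\,ds=0 .$$
For $t\le\pi$ we have $\langle\xi,M_t\rangle=0$ as well. Thus $\xi$ is independent of $M$, and $M$ is not fundamental. ∎

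## References

1. Andersen, N. T. (1980). Compact perturbations of reflexive algebras. *J. Funct. Anal.* **38** 366–400.
2. Andrews, K. T. and Ward, J. D. (1985). Factorization of diagonally dominant operators on $L_1([0,1],X)$. *Trans. Amer. Math. Soc.* **291** 789–800.
3. Belov, Yu. and Borichev, A. (2021). On the chain structure in the de Branges spaces. arXiv:2112.03412.
4. Bessonov, R. V. (2016). Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization. arXiv:1603.07533.
5. Bessonov, R. V. (2018). Wiener–Hopf operators admit triangular factorization. arXiv:1805.08115.
6. Cai, C., Chigansky, P. and Kleptsyna, M. (2016). Mixed Gaussian processes: A filtering approach. *Ann. Probab.* **44** 3032–3075.
7. Dzhaparidze, K., van Zanten, H. and Zareba, P. (2005). Representations of fractional Brownian motion using vibrating strings. *Stochastic Process. Appl.* **115** 1928–1953.
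8. Engibaryan, N. B. (2000). Setting and solving several factorization problems for integral operators. *Sb. Math.* **191**.
9. Engibaryan, N. B. (2009). On the factorization of integral operators on spaces of summable functions. *Izv. Math.* **73** 921–937.
10. Gohberg, I. C. and Krein, M. G. (1970). *Theory and Applications of Volterra Operators in Hilbert Space*. Amer. Math. Soc., Providence, RI.
11. Hida, T. and Hitsuda, M. (1993). *Gaussian Processes*. Amer. Math. Soc., Providence, RI.
12. Hitsuda, M. (1968). Representation of Gaussian processes equivalent to Wiener process. *Osaka J. Math.* **5** 299–312.
13. Kailath, T. (1970). Likelihood ratios for Gaussian processes. *IEEE Trans. Inform. Theory* **16** 276–288.
14. Larson, D. R. (1985). Nest algebras and similarity transformations. *Ann. of Math.* **121** 409–427.
15. Romanov, R. (2014). Canonical systems and de Branges spaces. arXiv:1408.6022.
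16. Sakhnovich, L. A. (1996). *Integral Equations with Difference Kernels on Finite Intervals*. Birkhäuser, Basel.
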